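\documentclass[onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bsc}{{\rm bsc}}
\newcommand{\bec}{{\rm bec}}
\newcommand{\aec}{{\rm aec}}
\newcommand{\qsc}{{\rm qsc}}
\newcommand{\Er}{E_{\rm r}}
\newcommand{\Esp}{E_{\rm sp}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ac}{{\cal A}}
\newcommand{\Bc}{{\cal B}}
\DeclareMathOperator{\artanh}{artanh}

\title{Extremes of Error Exponents for Asymmetric Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the exact range of Gallager's function $E_0(\rho)$, for every $\rho>-1$, over all binary-input channels of capacity $C$. No symmetry is assumed and the input distribution is optimized. The binary symmetric channel always gives the minimum. The binary erasure channel gives the maximum at all capacities if and only if $\rho\leq\rho^\star=2.654\ldots$; for larger $\rho$ the maximum is attained by an erasure channel with input-dependent erasure probability. For channels with $q$ inputs, we show that a $q$-ary symmetric channel with erasures gives the minimum at every capacity once $q\geq q_0(\rho)$, and that this fails for $q=3$.
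\end{abstract}

\section{Introduction}

Channels of equal capacity may have very different error exponents. The random-coding \cite{gallager}, sphere-packing \cite{sgb} and strong-converse \cite{arimoto73} exponents are all determined by Gallager's function $E_0(\rho)$, so it is natural to ask which values this function can take at a given capacity.

Let $W(y|x)$ be a memoryless channel with $q$ inputs, finitely many outputs and capacity $C=\max_PI(P)$, measured in nats. For $\rho>-1$ we write $s\triangleq1+\rho$ and $\alpha\triangleq1/s$ throughout, and define
\begin{equation}
F(\rho,P)\triangleq\sum_y\Bigl(\sum_xP_xW(y|x)^\alpha\Bigr)^s .
\end{equation}
Let $F(\rho)$ be the minimum of $F(\rho,P)$ over input distributions $P$ if $\rho\geq0$, and the maximum if $\rho<0$. Then $E_0(\rho)\triangleq-\ln F(\rho)$.

Guill\'en i F\`abregas, Land and Martinez \cite[Thm.~1]{glm} proved that, among binary-input \emph{symmetric} channels of capacity $C$, the binary symmetric channel (BSC) has the smallest $E_0(\rho)$ and the binary erasure channel (BEC) the largest. Alsan \cite{alsan} compared two different values of $\rho$, and Sakai and Iwata \cite{si-norm,si-cond,si-ternary} treated larger alphabets. These extensions evaluate both the mutual information and $E_0$ at the uniform input. They do not settle the question for asymmetric channels, where $C$ and $E_0(\rho)$ are in general attained by two different non-uniform inputs. For binary inputs and $\rho=1$, the symmetry assumption was removed by Kesal \cite{kesal}.

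In this paper, we remove it for every $\rho>-1$ and determine exactly when the BEC remains extremal. We then consider larger input alphabets, where we find the smallest $E_0(\rho)$ at all capacities for large $q$, and in an explicit range of capacities for every $q$.

\section{Feasible Pairs of Capacity $C$ and $F(\rho)$ for Binary Inputs}

Let $h$ be the binary entropy function. The BEC and the BSC of capacity $C$ have
\begin{align}
F^\bec(\rho;C)&=1-(1-2^{-\rho})\frac{C}{\ln2},\\
F^\bsc(\rho;C)&=2^{-\rho}\bigl(\varepsilon^\alpha+(1-\varepsilon)^\alpha\bigr)^s,\qquad h(\varepsilon)=\ln2-C.
\end{align}
Both functions decrease in $C$ for $\rho>0$ and increase for $\rho<0$. An asymmetric erasure channel (AEC) erases the input $x\in\{0,1\}$ with probability $\varepsilon_x$ and otherwise delivers it intact. This family contains the BEC and the Z-channel. We denote by $F^\aec(\rho;C)$ the minimum of $F(\rho)$ over the one-parameter family of AECs of capacity $C$.

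Define
\begin{equation}
\kappa(\rho)\triangleq\frac{(2^\rho-1-\rho)^2}{\rho(1+\rho)(2^\rho-1)},\qquad
\kappa(0)\triangleq\frac{(1-\ln2)^2}{\ln2}=0.1358\ldots
\end{equation}
On $[1,\infty)$ this function increases strictly from $0$ to $\infty$ (see Appendix~\ref{app:N}). Let $\rho^\star=2.654\ldots$ be the root of $\kappa(\rho)=\kappa(0)$ in that interval.

\begin{theorem}
\label{th:binary}
For every $\rho>-1$:
\begin{enumerate}
\item every binary-input channel of capacity $C$ satisfies
\begin{equation}
F^\aec(\rho;C)\leq F(\rho)\leq F^\bsc(\rho;C),
\label{eq:main}
\end{equation}
and each value in this interval is attained by such a channel;
\item if $\rho\leq\rho^\star$, then $F^\aec(\rho;C)=F^\bec(\rho;C)$ for all $C$;
\item if $\rho>\rho^\star$, then $F^\aec(\rho;C)<F^\bec(\rho;C)$ for all sufficiently small $C>0$.
\end{enumerate}
\end{theorem}

For $\rho\leq1$ we prove a stronger statement. Let $C^\bsc_\rho$ and $C^\bec_\rho$ be the capacities of the BSC and the BEC that have the same $F(\rho)$ as the given channel. Since $E_0(\rho)/\rho\to C$ as $\rho\to0$, both extend continuously to $\rho=0$ with value $C$.

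\begin{theorem}
\label{th:monotone}
For every binary-input channel, $C^\bsc_\rho$ is non-decreasing and $C^\bec_\rho$ is non-increasing in $\rho\in(-1,1]$.
\end{theorem}

Both theorems are immediate for $C\in\{0,\ln2\}$, so we assume $0<C<\ln2$.

\subsection{Proof of Theorem \ref{th:monotone}}

We use the odd function $L(x)\triangleq\coth x-1/x$. It is the mean of a random variable on $[-1,1]$ with density proportional to $u\mapsto e^{xu}$, and $L'$ is the variance. Hence $0<L'<1-L^2$, that is,
\begin{equation}
0<\frac{d}{dx}\artanh L(x)<1.
\label{eq:langevin}
\end{equation}

\paragraph*{The BSC}
Fix $\rho\in(-1,1]\setminus\{0\}$ and define $\Gamma$ on $[0,\ln2]$ by $\Gamma(\ln2-h(\sigma))=\sigma^s+(1-\sigma)^s$. With $\sigma=e^t/(2\cosh t)$ and $t>0$,
\begin{equation}
\Gamma'=\frac{s\sinh\rho t}{t(2\cosh t)^\rho},\qquad
\frac{d\Gamma'}{dt}=\rho\,\Gamma'\,\bigl(L(\rho t)-\tanh t\bigr)\leq0,
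\end{equation}
where the inequality follows from \eqref{eq:langevin}. So $\Gamma$ is positive and concave, and $\Gamma'$ has the sign of $\rho$.

The function $F(\rho,P)$ equals $1$ at both deterministic inputs, and its second derivative in $P_0$ has the sign of $\rho$. The optimal $P$ is therefore unique, has full support and is smooth in $\rho\neq0$. For this $P$, put
\begin{equation}
a(y)=\sum_xP_xW(y|x)^\alpha,\qquad Q(y)=\frac{a(y)^s}{F(\rho)},\qquad \sigma_x(y)=\frac{P_xW(y|x)^\alpha}{a(y)},
\end{equation}
and take expectations under $Q$. Stationarity in $P$ reads $\EE[\sigma_x]=P_x$. Direct substitution gives $\EE[\sigma_x^s]=P_x^s/F(\rho)$. Differentiating in $\rho$ at fixed $P$ gives
\begin{equation}
R\triangleq E_0'(\rho)=\EE\Bigl[\sum_x\sigma_x\ln\frac{\sigma_x}{P_x}\Bigr]=h(P_0)-\EE[h(\sigma_0)]\geq0.
\end{equation}
Let $\delta=\ln2-h(P_0)$. Jensen's inequality and then the concavity of $\ln\Gamma$ yield
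\begin{equation}
e^{E_0(\rho)}=\frac{\EE[\sigma_0^s+\sigma_1^s]}{P_0^s+P_1^s}\leq\frac{\Gamma(R+\delta)}{\Gamma(\delta)}\leq\frac{\Gamma(R)}{\Gamma(0)},
\end{equation}
with equality for a BSC. Thus $R-\partial_\rho E_0^\bsc(\rho;C^\bsc_\rho)$ is zero or has the sign of $\rho$. By the chain rule, this difference equals $\partial_CE_0^\bsc\cdot dC^\bsc_\rho/d\rho$. Since $\partial_CE_0^\bsc$ has the sign of $\rho$, we obtain $dC^\bsc_\rho/d\rho\geq0$.

\paragraph*{The BEC}
Here we work with one column of the channel matrix at a time. For a non-negative vector $w$, put
\begin{equation}
m(P,w)\triangleq\sum_xP_xw_x,\qquad M(P,w)\triangleq\Bigl(\sum_xP_xw_x^\alpha\Bigr)^s,\qquad J_\rho(P,w)\triangleq\frac{m-M}{\rho}.
\end{equation}
All formulas are extended to $\rho=0$ by continuity, so $J_0(P,w)=\sum_xP_xw_x\ln(w_x/m)$. The function $J_\rho$ is convex and homogeneous of degree one in $w$. Its sum over the columns $w=W(y|\cdot)$ is $(1-F(\rho,P))/\rho$, or $I(P)$ if $\rho=0$. Appendix~\ref{app:sign} proves the following sign pattern.

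\begin{lemma}
\label{lem:sign}
Let $-1<\rho_1<\rho_2$ with $\rho_1<1$. Let $P,P'$ be binary distributions of full support, and let $a,b\geq0$ be not both zero. Put $\Delta(w)=aJ_{\rho_1}(P,w)-bJ_{\rho_2}(P',w)$. There are $0\leq z_1\leq z_2\leq\infty$ such that the second derivative of $\Delta(z,1)$ is positive on $(z_1,z_2)$ and negative outside $[z_1,z_2]$. The same pattern holds for $\Delta(\pi,1-\pi)$, with some $0\leq\pi_1\leq\pi_2\leq1$.
\end{lemma}

This pattern reduces the comparison of two orders to a scalar inequality. For $0\leq t\leq1$, define
\begin{equation}
\phi_\rho(p)\triangleq\frac{p-p^s}{1-2^{-\rho}},\qquad
N_\rho(t)\triangleq\max_{0\leq p\leq1}\bigl\{(1+t)\phi_\rho(p)+(1-t)\phi_\rho(1-p)\bigr\}.
\end{equation}

\begin{lemma}
\label{lem:reduce}
Let $-1<\rho_1<\rho_2$ with $\rho_1<1$. If $N_{\rho_2}\leq N_{\rho_1}$ on $[0,1]$, then $C^\bec_{\rho_2}\leq C^\bec_{\rho_1}$ for every binary-input channel.
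\end{lemma}

\begin{IEEEproof}
Consider the points of the plane that are dominated coordinatewise by $(\phi_{\rho_1}(p),\phi_{\rho_1}(1-p))$ for some $p$. Since $\phi_{\rho_1}$ is concave, they form a closed convex set. Its support function in the direction $(1+t,1-t)$, $|t|\leq1$, is $N_{\rho_1}(|t|)$. By hypothesis, for each $P'$ of full support there is thus a $P$, necessarily of full support, with $\phi_{\rho_2}(P'_x)\leq\phi_{\rho_1}(P_x)$ for both $x$. Let
\begin{equation}
\Delta(w)=\frac{\rho_1}{1-2^{-\rho_1}}J_{\rho_1}(P,w)-\frac{\rho_2}{1-2^{-\rho_2}}J_{\rho_2}(P',w).
\end{equation}
Then $\Delta(\pi,1-\pi)$ is non-negative at $\pi=0$ and $\pi=1$, and it vanishes with its derivative at $\pi=\frac12$.

If $\frac12$ were outside $[\pi_1,\pi_2]$, strict concavity would make one of the endpoint values negative. So $\frac12\in[\pi_1,\pi_2]$, and $\Delta\geq0$ on this interval by convexity. On the two remaining intervals, $\Delta$ is concave with non-negative endpoint values. Hence $\Delta\geq0$ everywhere. Summing over the columns and optimizing over $P'$ proves the lemma.
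\end{IEEEproof}

Theorem~\ref{th:monotone} now follows from the first part of the next lemma, proved in Appendix~\ref{app:N}.

\begin{lemma}
\label{lem:N}
For each $t$, $N_\rho(t)$ is non-increasing in $\rho\in(-1,1]$. For $\rho>1$, we have $N_\rho\leq N_0$ on $[0,1]$ if and only if $\rho\leq\rho^\star$.
\end{lemma}

\subsection{Proof of Theorem \ref{th:binary}}

\paragraph*{Upper bound}
For $\rho\leq1$, compare $\rho$ with $0$ in Theorem~\ref{th:monotone}. For $\rho>1$ we use \cite[Thm.~1, Part~3]{alsan}: if $U$ is the uniform input and $F(1,U)\leq F^\bsc(1;C)$, then $F(\rho,U)\leq F^\bsc(\rho;C)$ for all $\rho\geq1$. The hypothesis holds because $1-F(1,P)$ is proportional to $P_0P_1$, so that $F(1,U)=F(1)$. Finally, $F(\rho)\leq F(\rho,U)$.

\paragraph*{Parts 2 and 3}
For $\rho\leq\rho^\star$, Lemmas~\ref{lem:reduce} and~\ref{lem:N} give $F(\rho)\geq F^\bec(\rho;C)$ for every channel. This proves part 2, and the lower bound in \eqref{eq:main} for these $\rho$.

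For $\rho>\rho^\star$, choose $t$ with $N_\rho(t)>N_0(t)$, and take the AEC with erasure probabilities $1-\delta(1\pm t)$. Its erasure column contributes $O(\delta^2)$ to the sums of $J_\rho$ and $J_0$, uniformly in $P$. Hence
\begin{equation}
C^\bec_\rho-C=\delta\bigl(N_\rho(t)-N_0(t)\bigr)\ln2+O(\delta^2)>0
\end{equation}
for all small $\delta>0$. The capacities of these channels cover an interval with left endpoint $0$, which proves part 3.

\paragraph*{Lower bound for $\rho>\rho^\star$}
As in \cite{blackwell}, represent a channel by the probability measure $\mu$ on $[0,1]$, of mean $\frac12$, that puts mass $\frac12(w_0+w_1)$ at $w_0/(w_0+w_1)$ for each column $w$. The column sum of $J_\rho$ is then
\begin{equation}
{\cal J}_\rho(P,\mu)=2\int J_\rho\bigl(P,(\pi,1-\pi)\bigr)\,d\mu(\pi).
\end{equation}
Let $P'$ attain $F(\rho)$. The probability measures of mean $\frac12$ with ${\cal J}_\rho(P',\mu)\geq(1-F(\rho))/\rho$ form a compact convex set. On this set, ${\cal J}_0(P,\mu)$ is continuous, concave in $P$ and linear in $\mu$, so $\min_\mu\max_P{\cal J}_0$ has a saddle point $(P,\mu)$. Its value is at most $C$. It is positive because the point mass at $\frac12$ is infeasible, and so $P$ has full support.

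Separate the convex set of all pairs $({\cal J}_0(P,\cdot),{\cal J}_\rho(P',\cdot))$ from the open quadrant of pairs that improve on $\mu$ in both coordinates. This gives $a,b\geq0$, not both zero, such that $\mu$ minimizes $\int\Delta\,d\mu$ among all probability measures of mean $\frac12$, where $\Delta=aJ_0(P,\cdot)-bJ_\rho(P',\cdot)$. Therefore $\mu$ is carried by the points where $\Delta$ touches a supporting line of its convex envelope at $\frac12$. An interior contact point has $\Delta''\geq0$, so by Lemma~\ref{lem:sign} it lies in $[\pi_1,\pi_2]$, where $\Delta$ is strictly convex. There is thus at most one interior contact point, and $\mu$ is an AEC.

This AEC has capacity at most $C$ and its $F$ function is at most $F(\rho)$. Scale down both erasure probabilities until the capacity equals $C$. This does not increase $F$, and the lower bound follows.

\paragraph*{Intermediate values}
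Mix the two extremal channels with weights $\lambda$ and $1-\lambda$, revealing the choice to the receiver. The mixture has capacity at most $C$. Mix it in the same way with the noiseless channel. The capacity increases continuously and strictly with the weight of the latter, so it equals $C$ for a unique weight, which is continuous in $\lambda$. This gives a path of channels of capacity $C$ between the two extremes, along which $F(\rho)$ is continuous.

\subsection{Applications}

In this subsection, the channel is any binary-input channel of capacity $C$.

\paragraph*{Random-coding and strong-converse exponents}
The exponent $\Er(R)=\max_{0\leq\rho\leq1}\{E_0(\rho)-\rho R\}$ satisfies
\begin{equation}
\Er^\bsc(R;C)\leq\Er(R)\leq\Er^\bec(R;C)
\end{equation}
at every rate. The same ordering holds for the strong-converse exponent $\sup_{-1<\rho\leq0}\{E_0(\rho)-\rho R\}$.

\paragraph*{Reliability function}
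Above its critical rate, the reliability function of the BSC equals $\Er^\bsc$. At these rates the BSC therefore has the smallest reliability function of all binary-input channels of capacity $C$.

\paragraph*{Sphere-packing and list-decoding exponents}
The BSC minimizes $\Esp(R)=\sup_{\rho\geq0}\{E_0(\rho)-\rho R\}$, but the BEC does not always maximize it. Indeed, for $\rho>\rho^\star$ and small $C$, an AEC has a larger exponent at $R=\partial_\rho E_0^\bec(\rho;C)$. The random-coding exponent for list size $n$ involves $0\leq\rho\leq n$. The BEC thus maximizes it at all rates and capacities exactly when $n\leq2$.

\paragraph*{Channel dispersion}
The capacity-achieving input is unique, and $E_0(\rho)=\rho C-\frac12V\rho^2+o(\rho^2)$, where $V$ is the dispersion. Hence $V^\bec(C)\leq V\leq V^\bsc(C)$.

\paragraph*{Connection with Kesal \cite{kesal} and Alsan \cite{alsan}}
The case $\rho=1$ of Theorem~\ref{th:binary} is Kesal's result. Combined with Alsan's theorem, it already implies the upper bound in \eqref{eq:main} for $\rho\geq1$. Theorem~\ref{th:monotone} is the optimized-input counterpart of the comparisons in \cite{alsan}. The idea of bounding $E_0'$ in terms of $E_0$ comes from that paper and from unpublished work of Ar\i kan and Telatar reported there. Jensen's inequality over posterior distributions is used in \cite{glm,kesal}.

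\section{Extremes of $F(\rho)$ for Larger Input Alphabets}

Let $q\geq3$ and $\rho\neq0$. The $q$-ary symmetric channel (QSC) with ratio $z\geq1$ has as rows the cyclic shifts of $\pi_z\triangleq(z,1,\ldots,1)/(z+q-1)$. With $H$ the entropy and $\|\pi\|_\alpha=(\sum_x\pi_x^\alpha)^s$, it has
\begin{equation}
C=\ln q-H(\pi_z),\qquad F^\qsc(\rho;C)=q^{-\rho}\|\pi_z\|_\alpha.
\end{equation}
The next lemma is in \cite{si-cond} for $\rho\leq1$. Appendix~\ref{app:qsc} proves it for all $\rho$.

\begin{lemma}
\label{lem:qsc}
As a function of $C$, $F^\qsc(\rho;C)$ is first strictly convex and then strictly concave. Its least concave majorant $F_q(\rho;C)$ is differentiable, linear up to some $C_{\rm t}\in(0,\ln q)$, and equal to $F^\qsc(\rho;C)$ for $C\geq C_{\rm t}$.
\end{lemma}

The linear part is attained by the QSC of capacity $C_{\rm t}$ followed by independent erasures. Thus $F_q(\rho;C)$ is attained by a symmetric channel for every $C$, and the following bound is tight whenever it holds.

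\begin{theorem}
\label{th:qary}
Let $\rho>-1$, $\rho\neq0$ and $0<C<\ln q$. Every channel with $q$ inputs and capacity $C$ satisfies
\begin{equation}
F(\rho)\leq F_q(\rho;C)
\label{eq:qary}
\end{equation}
in each of the following cases:
\begin{enumerate}
\item $\partial_C\ln F_q(\rho;C)\leq-\rho$, which holds on an interval of capacities ending at $\ln q$ and, if $\rho<0$, for all $C\geq1/|\rho|$;
\item $q\geq q_0(\rho)$, where $q_0(\rho)$ does not depend on $C$.
\end{enumerate}
For $q=3$ and $\rho=1$, there are channels of arbitrarily small capacity that violate \eqref{eq:qary}.
\end{theorem}

We do not obtain an explicit $q_0(\rho)$. The largest $F(\rho)$ for small $q\geq3$ at low capacity, and the smallest $F(\rho)$ for $q\geq3$, are not determined here.

\subsection{Proof of Theorem \ref{th:qary}}

\paragraph*{Case 1}
Among probability vectors of length $q$ with a given entropy, $\pi_z$ has the largest $\|\cdot\|_\alpha$, for every $\alpha>0$ \cite[Thm.~1]{si-norm}. Hence $\|\pi\|_\alpha\leq q^\rho F_q(\rho;\ln q-H(\pi))$ for every $\pi$. For an input $P$, let $\delta=\ln q-H(P)$, and let $\tilde P_x\propto P_x^\alpha$ be Arimoto's tilted input \cite{arimoto77}. Jensen's inequality gives $\|P\|_\alpha\geq e^{\rho H(P)}$ and then
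\begin{equation}
F(\rho,\tilde P)=\frac{\EE\|P_{X|Y}(\cdot|Y)\|_\alpha}{\|P\|_\alpha}
\leq e^{\rho\delta}F_q\bigl(\rho;I(P)+\delta\bigr)
\leq F_q(\rho;C)\,e^{(\rho+g)\delta+g(I(P)-C)},
\end{equation}
where $X\sim P$ and $g=\partial_C\ln F_q(\rho;C)$. The last step uses the concavity of $\ln F_q$. If $\rho>0$, take $P$ capacity-achieving. If $\rho<0$, take $P$ such that $\tilde P$ is optimal, and note that $g\geq0$. In both cases $g\leq-\rho$ implies \eqref{eq:qary}.

The slope $g$ decreases in $C$. By \eqref{eq:slope} below, its limit at $\ln q$ is $-\infty$ for $\rho>0$ and $0$ for $\rho<0$. Concavity and $F_q(\rho;0)>0$ also give $g\leq1/C$. This proves the remaining claims in case 1.

\paragraph*{Case 2}
As for the BEC, we assign to each input $P$ another input $P'$ for which the bound holds column by column. The construction is in Appendix~\ref{app:large}.

\begin{lemma}
\label{lem:large}
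There is $q_0(\rho)$ such that the following holds for all $q\geq q_0(\rho)$ and all $P$ of full support.
\begin{enumerate}
\item Let $\rho>0$ and write $F_q(\rho;c)=1-c/K$ for $c\leq C_{\rm t}$. The condition of case 1 holds at $C_{\rm t}$, and there is a distribution $P'$ such that
\begin{equation}
J_0(P,w)\leq K\rho J_\rho(P',w)\quad\text{for all }w.
\label{eq:colpos}
\end{equation}
\item Let $\rho<0$ and $0<C\leq1/|\rho|$, and write the tangent to $F_q(\rho;c)$ at $c=C$ as $1+K(c+\nu)$, where $\nu\geq0$. There is a distribution $P'$ such that
\begin{equation}
|\rho|J_\rho(P,w)\leq K\bigl(J_0(P',w)+\nu\,m(P',w)\bigr)\quad\text{for all }w.
\label{eq:colneg}
\end{equation}
\end{enumerate}
\end{lemma}

Sum over the columns and take the supremum over $P$. For $\rho>0$ we get $C\leq K(1-F(\rho))$, which is \eqref{eq:qary} for $C\leq C_{\rm t}$. For $\rho<0$ we get $F(\rho)-1\leq K(C+\nu)$, which is \eqref{eq:qary} for $C\leq1/|\rho|$. Case 1 covers the other capacities.

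\paragraph*{A ternary counterexample}
Let $q=3$ and $\rho=1$. The QSC with $z=4$ has $C=\frac13\ln2$ and $F=\frac89$, and by \eqref{eq:slope} its tangent passes through $(0,1)$. Hence $F_3(1;C)=1-C/(3\ln2)$ for $C\leq\frac13\ln2$. Consider the channel
\begin{equation}
W=\begin{pmatrix}
64\delta^2&\frac12-32\delta^2&\frac12-32\delta^2\\[2pt]
\delta^2&\frac{1-\delta^2}{2}+6\delta&\frac{1-\delta^2}{2}-6\delta\\[2pt]
\delta^2&\frac{1-\delta^2}{2}-6\delta&\frac{1-\delta^2}{2}+6\delta
\end{pmatrix}.
\end{equation}
For $P=(\frac19,\frac49,\frac49)$, the first column contributes $\frac{56}{3}\delta^2\ln2$ to $I(P)$, and each of the others contributes $32\delta^2+O(\delta^3)$. So $C>76.9\,\delta^2$ for small $\delta$.

For any $P$, the quantity $1-F(1,P)$ is the variance of the vector $\sqrt{W(\cdot|X)}$. Up to an isometry and errors $O(\delta^2)$, its three values are $(7\delta,0)$ and $(0,\pm6\delta)$. These lie on a circle of radius $\frac{85}{14}\delta$. For small $\delta$ we conclude that
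\begin{equation}
3\ln2\,\bigl(1-F(1)\bigr)\leq3\ln2\,\Bigl(\frac{85}{14}\Bigr)^2\delta^2+O(\delta^3)<76.7\,\delta^2<C,
\end{equation}
that is, $F(1)>F_3(1;C)$.

\appendices

\section{Proof of Lemma \ref{lem:sign}}
\label{app:sign}

Let $j(z)=J_\rho((p,\bar p),(z,1))$ with $\bar p=1-p$, and let $T=(pz^\alpha-\bar p)/(pz^\alpha+\bar p)\in(-1,1)$. Then
\begin{equation}
j''(z)=\alpha p\bar p\,z^{-\alpha-1}(p+\bar pz^{-\alpha})^{\rho-1}>0,\qquad
\frac{d\ln j''}{d\ln z}=-\frac32-\Bigl(\alpha-\frac12\Bigr)T,\qquad
\frac{dT}{d\ln z}=\frac\alpha2(1-T^2).
\end{equation}
Use indices $1$ and $2$ for the two terms of $\Delta$, so that $\alpha_1>\alpha_2$ and $\alpha_1>\frac12$. As a function of $\ln z$, $\ln(j_2''/j_1'')$ has first and second derivatives
\begin{equation}
(\alpha_1-\tfrac12)T_1-(\alpha_2-\tfrac12)T_2,\qquad
\tfrac{\alpha_1}2(\alpha_1-\tfrac12)(1-T_1^2)-\tfrac{\alpha_2}2(\alpha_2-\tfrac12)(1-T_2^2).
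\end{equation}
The second is positive wherever the first vanishes. This is clear if $\alpha_2\leq\frac12$, and otherwise it follows from $|T_1|\leq|T_2|$ at such a point. Thus $j_2''/j_1''$ is strictly decreasing and then strictly increasing, where either part may be absent. This gives the sign pattern of $aj_1''-bj_2''$. By homogeneity, the second derivative in $\pi$ is $(1-\pi)^{-3}$ times the one in $z=\pi/(1-\pi)$.

\section{Proof of Lemma \ref{lem:N}}
\label{app:N}

For $|z|\leq1$ we have the absolutely convergent expansion
\begin{equation}
2\phi_\rho\Bigl(\frac{1+z}2\Bigr)=\frac{2^\rho(1+z)-(1+z)^s}{2^\rho-1}=1+b_1z-\sum_{k\geq2}b_kz^k,
\end{equation}
where $b_1=1-\rho/(2^\rho-1)$ and $b_k=\binom sk/(2^\rho-1)$ for $k\geq2$. Therefore $N_\rho(t)=\max_{|z|\leq1}\{S(z)+tD(z)\}$, with
\begin{equation}
S(z)=1-\sum_{k\geq2\text{ even}}b_kz^k,\qquad D(z)=b_1z-\sum_{k\geq3\text{ odd}}b_kz^k,\qquad S(1)=D(1)=0.
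\end{equation}

\paragraph*{The range $-1<\rho\leq1$}
For $\rho<1$ we have $b_2>0$ and $b_{k+1}=-\frac{k-s}{k+1}b_k$ for $k\geq2$. The even coefficients are thus the probabilities of a random even integer $\mathsf K\geq2$. Using $D(z)=\sum_{k\geq3\text{ odd}}b_k(z-z^k)$ and replacing $z$ by $-z$, we get
\begin{equation}
N_\rho(t)=\max_{0\leq z\leq1}\EE\Bigl[(1-z^{\mathsf K})\Bigl(1+tz\,\frac{\mathsf K-s}{\mathsf K+1}\Bigr)\Bigr].
\end{equation}
The integrand is non-decreasing in $\mathsf K$ and non-increasing in $s$. The ratios $b_{k+2}/b_k$ decrease in $s$, so $\mathsf K$ decreases stochastically in $s$. This proves the first claim, with $\rho=1$ following by continuity.

\paragraph*{Necessity of $\rho\leq\rho^\star$}
The function $n(\rho)=(2^\rho-1)/\rho$ is increasing and convex, with $n(1)=1$. The factorization
\begin{equation}
\kappa(\rho)=\Bigl(1-\frac1n\Bigr)\cdot\frac{n-1}{\rho-1}\cdot\frac{\rho-1}{\rho+1}
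\end{equation}
shows that $\kappa$ increases strictly from $0$ to $\infty$ on $[1,\infty)$. We also have $\kappa(\rho)=b_1^2/(2b_2)$. Since $S$ is strictly concave with its maximum at $0$, it follows that $N_\rho(t)=1+\frac12\kappa(\rho)t^2+o(t^2)$. For $\rho>\rho^\star$ this exceeds $N_0(t)$ at small $t>0$.

\paragraph*{Sufficiency}
Define
\begin{equation}
\Phi(\kappa,t)\triangleq1+\max_{x\geq0}\Bigl\{tx-\frac{x^2+tx^3}{2\kappa}\Bigr\},
\end{equation}
which is non-decreasing in $\kappa$ and has a maximizer $x\leq\kappa t$. We show that $N_\rho(t)\leq\Phi(\kappa(0),t)\leq N_0(t)$ for $1<\rho\leq\rho^\star$.

For the second inequality, let $a=1-\ln2$. At $\rho=0$ we have $b_1=-a/\ln2$ and $b_k=(-1)^k/(k(k-1)\ln2)$. Let $x$ attain $\Phi(\kappa(0),t)$, and put $\zeta=x\ln2/a\leq at$. Evaluating at $z=-\zeta$ gives
\begin{equation}
N_0(t)\geq1+tx-\frac{\zeta^2}{2\ln2}\Bigl(1+2t\zeta\sum_{k\geq3}\frac{a^{k-3}}{k(k-1)}\Bigr).
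\end{equation}
The sum is at most $\frac16+\frac a{12\ln2}$, which is at most $\frac a{2\ln2}$ because $\ln2<\frac57$. Since $\zeta^2/\ln2=x^2/\kappa(0)$, the right side is at least $\Phi(\kappa(0),t)$.

Let $2\leq\rho\leq\rho^\star$. Then $(1+z)^s$ is at least its cubic Taylor polynomial. The concave function $S+tD$ has a maximizer $z\geq0$. With $x=b_1z$ and $b_3=\frac{\rho-1}3b_2$, we obtain
\begin{equation}
N_\rho(t)\leq1+tb_1z-b_2z^2-tb_3z^3=1+tx-\frac1{2\kappa(\rho)}\Bigl(x^2+\frac{\rho-1}{3b_1}\,tx^3\Bigr).
\end{equation}
The coefficient $b_1$ is concave in $\rho$, by the convexity of $u/(e^u-1)$. It equals $0$ at $\rho=1$ and $\frac13$ at $\rho=2$, so $3b_1\leq\rho-1$. Hence $N_\rho(t)\leq\Phi(\kappa(\rho),t)\leq\Phi(\kappa(0),t)$.

Let $1<\rho\leq2$. Bernoulli's inequality gives $(1+z)^s\geq1+sz+\rho z^2$, and $\kappa(2)=\frac1{18}$. Thus $N_\rho(t)\leq1+\frac s4\kappa(\rho)t^2\leq1+t^2/24$. The choice $x=\kappa(0)t$ gives $\Phi(\kappa(0),t)\geq1+\frac12\kappa(0)(1-\kappa(0))t^2\geq1+t^2/20$, which completes the proof.

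\section{Proof of Lemma \ref{lem:qsc}}
\label{app:qsc}

Put $z^\alpha=e^{2t}$ and $t_0=\frac12\ln(q-1)>0$. The capacity increases with $t>0$, and
\begin{equation}
\frac{dF^\qsc}{dC}=-q^{-\rho}(z^\alpha+q-1)^\rho\,\frac{1-z^{\alpha-1}}{\ln z}
=-\alpha q^{-\rho}\bigl(2e^{t_0}\cosh(t-t_0)\bigr)^\rho\,\frac{\sinh\rho t}{t}.
\label{eq:slope}
\end{equation}
This slope has the sign of $-\rho$, and its logarithmic derivative in $t$ is $\rho\,(\tanh(t-t_0)+L(\rho t))$. So the curve is concave exactly where
\begin{equation}
t+\artanh L(\rho t)\geq t_0.
\label{eq:concave}
\end{equation}
By \eqref{eq:langevin}, the left side increases strictly from $0$ to $\infty$, so there is a single inflection point. As $z\to\infty$, the slope tends to $-\infty$ if $\rho>0$ and to $0$ if $\rho<0$. The tangent from $(0,1)$ therefore touches the concave part at some $C_{\rm t}<\ln q$.

\section{Proof of Lemma \ref{lem:large}}
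\label{app:large}

Fix $\rho$ and let $q\to\infty$. The distribution $P$ and the capacity $C$ may vary arbitrarily with $q$. Implied constants, and the positive constants $c$, depend only on $\rho$. We write $\gamma=1-\alpha$ if $\rho>0$, and $\beta=-\rho$ if $\rho<0$.

Write \eqref{eq:colpos} and \eqref{eq:colneg} as $\Ac(P,w)\leq K\Bc(P',w)$, and define
\begin{equation}
\psi(w)=\begin{cases}w+\rho-sw^\alpha,&\rho>0,\\ w\ln w-w+e^\nu,&\rho<0.\end{cases}
\end{equation}
Then $\Bc(P',w)=\inf_{\lambda>0}\lambda\sum_xP'_x\psi(w_x/\lambda)$. By homogeneity, it suffices to find $P'$ with
\begin{equation}
G(w)\triangleq\Ac(P,w)-K\sum_xP'_x\psi(w_x)\leq0\quad\text{for all }w.
\label{eq:G}
\end{equation}
We first solve a problem with two inputs, which suggests the choice of $P'$. We then show that a positive maximum of $G$ would have exactly one large coordinate, and that merging the others leads back to two inputs.

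\subsection{Two inputs}

Define
\begin{equation}
\Psi(z,u,v)=\Ac\bigl((\tfrac uq,1-\tfrac uq),(z,1)\bigr)-K\Bc\bigl((\tfrac vq,1-\tfrac vq),(z,1)\bigr).
\end{equation}
Let ${\cal I}\subset(0,\infty)$ be a fixed compact interval with $1$ in its interior. We claim that for large $q$ there is a smooth function $v_q$ on ${\cal I}$ with $v_q(1)=1$ and
\begin{equation}
\Psi(z,u,v_q(u))\leq0\quad\text{for all }z>0,\ u\in{\cal I},
\label{eq:two}
\end{equation}
and that
\begin{align}
\rho>0:&\quad K=\ln q+o(1),\qquad Kv_q(u)=u\ln(q/u)+o(1),\label{eq:vpos}\\
\rho<0:&\quad K\asymp q^\beta/\ln q,\qquad v_q(u)=u^s+o(1).\label{eq:vneg}
\end{align}
The errors in the formulas for $v_q$ tend to zero in $C^2({\cal I})$, and the one in \eqref{eq:vpos} is positive.

The QSC with ratio $z$ has capacity $J_0/m$ and $F=M/m$, evaluated at $((\frac1q,1-\frac1q),(z,1))$. The line in Lemma~\ref{lem:large} touches the QSC curve at a ratio $z_*$ that satisfies \eqref{eq:concave}. For $u=v=1$, the function $\Ac-K\Bc$ and its gradient in $w$ thus vanish at $(z_*,1)$. Put $m_*=1+(z_*-1)/q$ and $X=(z_*^\alpha-1)/q$.

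\paragraph*{Scaling for $\rho>0$}
The gradient equations are
\begin{equation}
\ln m_*=K\bigl((1+X)^\rho-1\bigr),\qquad \ln\frac{z_*}{m_*}=K\Bigl(1-\bigl((1+X)z_*^{-\alpha}\bigr)^\rho\Bigr).
\end{equation}
Since $\artanh L(x)=O(\ln x)$ for large $x$, \eqref{eq:concave} gives $z_*^\alpha\geq q^{1-o(1)}$. Hence $z_*/q\to\infty$ and $X\geq q^{-o(1)}$. The second equation now gives $K=\ln q+o(1)$. The first becomes $(1+X)^\rho=s+s\ln X/K+o(1)$, which forces $(1+X)^\rho\to s$. In particular $F_q(\rho;C_{\rm t})=(1+X)^s/m_*=O(q^{-\rho})$. So $\partial_C\ln F_q=-1/(KF_q)\leq-\rho$ at $C_{\rm t}$, as the lemma asserts.

With $m=1+u(z-1)/q$, we have
\begin{equation}
\Psi=\frac{uz}q\ln\frac zm-\Bigl(1-\frac uq\Bigr)\ln m-K\Bigl[1+\frac{v(z-1)}q-\Bigl(1+\frac{v(z^\alpha-1)}q\Bigr)^s\Bigr].
\end{equation}
For $z=q^sr$, the first two terms sum to $q^\rho r\,u\ln(q/u)-\rho\ln q+O(1)$. Substituting $v=u\ln(q/u)/K+\theta q^{-\rho}$ gives
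\begin{equation}
\Psi/K\longrightarrow g(r,u,\theta)=(1+ur^\alpha)^s-\theta r-s.
\label{eq:limpos}
\end{equation}
Here $g_{rr}<0$, and $g=g_r=0$ has the unique solution $(1+ur^\alpha)^\rho=s$, $\theta=sur^{\alpha-1}>0$. The point $(z_*,1,1)$ converges to this solution at $u=1$: for $r$ this was shown above, and for $\theta$ it follows from $\Psi_z=0$.

\paragraph*{Scaling for $\rho<0$}
With $\Lambda=\ln z_*$, the gradient equations are
\begin{equation}
K(\ln m_*-\nu)=1-(1+X)^{-\beta},\qquad K\Lambda=(z_*^{\alpha-1}-1)(1+X)^{-\beta}.
\label{eq:gradneg}
\end{equation}
By \eqref{eq:concave}, $\Lambda\geq s\ln(q-1)$. Since $\nu\geq0$ and $(z_*^{\alpha-1}-1)\ln m_*\leq X$, the two equations give $\Lambda((1+X)^\beta-1)\leq X$. Hence $X\to\infty$ and $X^s\geq(1-o(1))\Lambda$, so that $\Lambda/X\to0$. The second equation then yields
\begin{equation}
q^\beta/K=\Lambda+o(1).
\end{equation}
Also $z_*/q\to0$. If $\nu=0$, this follows from $K\ln m_*\leq1$ and $K\geq(q^\beta-1)/\ln q$. If $\nu>0$, the QSC with ratio $z_*$ has capacity $C$, so $\frac{z_*}{z_*+q-1}\ln q-\ln2\leq1/\beta$. In particular $\Lambda\asymp\ln q$ and $K\asymp q^\beta/\ln q$.

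Put $B=Kz_*/q$. Then $z_*q^{-s}=B(\Lambda+o(1))$ and $B\geq1-o(1)$, and \eqref{eq:gradneg} gives $1+K\nu=B(1+o(1))$. With $m=1+v(z-1)/q$, we have
\begin{equation}
\Psi=\Bigl(1+\frac{u(z^\alpha-1)}q\Bigr)^s-1-\frac{u(z-1)}q-K\Bigl[\frac{vz}q\ln z-m\ln m+\nu m\Bigr].
\end{equation}
For $z=z_*r$, the first term is $z_*q^{-s}u^sr(1+O(1/X))$, and so $\Psi/B=\Lambda(u^s-v)r-v(r\ln r-r)-1+o(1)$. Substituting $v=u^s-\theta/\Lambda$ gives
\begin{equation}
\Psi/B\longrightarrow g(r,u,\theta)=\theta r-u^s(r\ln r-r)-1.
\label{eq:limneg}
\end{equation}
Again $g_{rr}<0$, and $g=g_r=0$ has the unique solution $r=u^{-s}$, $\theta=-u^s\ln u^s$. At $u=1$ this is the point $(z_*,1,1)$.

\paragraph*{Proof of the claim}
The explicit expressions for $\Psi$ show that \eqref{eq:limpos} and \eqref{eq:limneg} hold with all derivatives, uniformly on compact sets with $r,u>0$. At the solutions, the Jacobian of $(g,g_r)$ in $(r,\theta)$ is $\pm rg_{rr}\neq0$. The implicit function theorem gives locally unique functions $r_q(u)$ and $\theta_q(u)$, converging in $C^2({\cal I})$, at which $\Psi=\Psi_z=0$ and $\Psi_{zz}<0$. The corresponding $v_q$ satisfies $v_q(1)=1$ and \eqref{eq:vpos} or \eqref{eq:vneg}.

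By Lemma~\ref{lem:sign}, $\Psi(\cdot,u,v_q(u))$ is concave, then convex, then concave. Since $K\to\infty$, we have $\Psi_{zz}<0$ at $z=1$. The tangent there is $0$ if $\rho>0$ and $-K\nu m\leq0$ if $\rho<0$. So $\Psi<0$ on the concave piece containing $1$, except possibly at $1$ itself. The double zero just constructed must therefore lie in the other concave piece, where it forces $\Psi\leq0$. Convexity handles the middle piece, which proves \eqref{eq:two}.

\subsection{Choice of $P'$}

Put $u_x=qP_x$ and $d=\frac1q\sum_x(\sqrt{u_x}-1)^2\leq2$. For $\epsilon>0$ specified below, define
\begin{equation}
\chi(u)=1+v_q'(1)(u-1)-\epsilon(\sqrt u-1)^2,\qquad
P'_x=\frac{\chi(u_x)}q+\epsilon dP_x,\qquad
\ell_x=\frac{KP'_x}{P_x}.
\end{equation}
The $P'_x$ sum to one. We check in each case that they are positive, that $\chi\geq v_q$ on ${\cal I}$, and that $G(w)\to-\infty$ as $\|w\|\to\infty$. Note that $\chi-v_q$ vanishes with its derivative at $1$.

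For $\rho>0$, take ${\cal I}=[\frac12,2]$ and $\epsilon=1-v_q'(1)$. Then $K\epsilon\to1$ and $\chi(u)=u+2\epsilon(\sqrt u-u)$, so $\ell_x\geq K-3$. The function $K(\chi-v_q)$ converges in $C^2({\cal I})$ to $u\ln u+2(\sqrt u-u)$, whose second derivative is positive on ${\cal I}$. Hence $\chi\geq v_q$ there. By \eqref{eq:vpos}, $\ell_x+\ln P_x>0$ if $u_x\in{\cal I}$. Otherwise,
\begin{equation}
\ell_x+\ln P_x\geq\ln u_x+2K\epsilon\,(u_x^{-1/2}-1)+K-\ln q\geq\tfrac1{10}\qquad(u_x\notin{\cal I}),
\label{eq:outside}
\end{equation}
because the middle expression increases away from ${\cal I}$ and exceeds $\frac1{10}$ at its endpoints. Since $J_0(P,w)\leq-\sum_xP_xw_x\ln P_x$, it follows that $G\to-\infty$.

For $\rho<0$, take a constant $\epsilon>0$ with $1+s(u-1)-u^s\geq2\epsilon(\sqrt u-1)^2$ for all $u\geq0$. It exists because the ratio of the left side to $(\sqrt u-1)^2$ extends to a positive continuous function on $[0,\infty]$. By \eqref{eq:vneg}, $\chi\geq v_q$ on any fixed ${\cal I}$ for large $q$, and $\chi(u)\geq c(1+u)$ for all $u$. Hence $\ell_x\geq cK$. Here $G\to-\infty$ because $\psi$ is superlinear. The interval ${\cal I}$ is fixed in the next step, using constants that do not depend on it.

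\subsection{A positive maximum of $G$}

Suppose that \eqref{eq:G} fails, and let $w$ maximize $G$. All $w_x$ are positive, since $\partial G/\partial w_x\to+\infty$ as $w_x\to0$. We can write
\begin{equation}
G=\Theta\Bigl(\sum_xP_x\xi_x\Bigr)+\sum_xP_xf_{\ell_x}(\xi_x),
\end{equation}
where
\begin{equation}
\begin{array}{lllll}
\rho>0:&\xi=w,&\Theta(\xi)=-\xi\ln\xi,&f_\ell=w\ln w-\ell\psi(w),&\hat w_\ell=(\gamma\ell)^{1/\gamma},\\[2pt]
\rho<0:&\xi=w^\alpha,&\Theta(\xi)=\xi^s,&f_\ell=-w-\ell\psi(w),&\hat w_\ell=e^{1/(\alpha-1)-1/\ell}.
\end{array}
\end{equation}
The function $\Theta$ is concave. As a function of $\xi$, $f_\ell$ is strictly concave for $w<\hat w_\ell$ and strictly convex for $w>\hat w_\ell$.

On the box where $w_x\leq\hat w_{\ell_x}$ for all $x$, the function $G$ is concave in $\xi$ and is stationary at $(1,\ldots,1)$, where $G\leq0$. So some coordinate of the maximizer exceeds its threshold. Two cannot, since we could then increase $G$ by moving them with $\sum_xP_x\xi_x$ fixed. Let $a=w_1$ be the only such coordinate. We show that
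\begin{equation}
u_1\in{\cal I},\qquad a\to\infty,\qquad K\epsilon P_1\bigl(\psi(a)-\psi(1)\bigr)\geq c,\qquad \max_{x\neq1}w_x\leq1+o(1),
\label{eq:spike}
\end{equation}
and that
\begin{equation}
\Sigma\triangleq\sum_{x,x'\neq1}P_xP_{x'}\,|\ell_x-\ell_{x'}|\,|\psi(w_x)-\psi(w_{x'})|=O(d/K).
\label{eq:sigma}
\end{equation}

\paragraph*{The case $\rho>0$}
With $m=m(P,w)$, stationarity reads
\begin{equation}
\ln w_x-\ell_x(1-w_x^{-\gamma})=\ln m.
\label{eq:statpos}
\end{equation}
We have $0<G\leq\sum_xP_x(f_{\ell_x}(w_x)-w_x+1)$. For large $\ell$, the concave-convex function $f_\ell(w)-w+1$ has a double zero at $1$ and is negative at $e^\ell$. It is therefore non-positive on $[0,e^\ell]$. Since $e^\ell>\hat w_\ell$, we get $a>e^{\ell_1}>1/P_1$. As $m\geq P_1a$, \eqref{eq:statpos} gives $\ell_1+\ln P_1\leq\ell_1e^{-\gamma\ell_1}\to0$. So $u_1\in{\cal I}$ by \eqref{eq:outside}.

Since $m>1$, for $x\neq1$ we have $w_x=\omega(\ell_x)$, where $\omega(\ell)$ is the root of \eqref{eq:statpos} in $(0,1)$. This proves \eqref{eq:spike}. Implicit differentiation gives
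\begin{equation}
\Bigl|\frac{d}{d\ell}\psi(\omega(\ell))\Bigr|=\frac{\omega(\omega^{-\gamma}-1)^2}{\gamma\ell\omega^{-\gamma}-1}\leq\frac1{\gamma\ell-1}=O(1/K).
\end{equation}
The variance of $\ell_x$ under $P$ is at most $4(K\epsilon)^2\sum_xP_x(u_x^{-1/2}-1)^2=4(K\epsilon)^2d$, and \eqref{eq:sigma} follows.

\paragraph*{The case $\rho<0$}
With $M=M(P,w)$, stationarity reads
\begin{equation}
(w_x/M)^{\alpha-1}=1+\ell_x\ln w_x.
\label{eq:statneg}
\end{equation}
Thus $w_x\geq e^{-1/\ell_x}$ for all $x$, and $M\geq\frac12$. From $\ln a\geq c$ we get $a^{\alpha-1}\geq cK$, so $\ln a\geq c\ln q$. Using \eqref{eq:statneg} again gives $a^{\alpha-1}\geq cq^\beta$, that is, $a\geq cq^s$. On the other hand, $P_1a^\alpha\leq M^\alpha$ gives $\ell_1\ln a\leq P_1^{-\beta}$, and hence $c(1+u_1)\leq u_1^s$. This confines $u_1$ to a compact interval depending only on $\rho$, and we choose ${\cal I}$ to contain it.

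For $x\neq1$, $w_x$ is bounded, so \eqref{eq:statneg} gives $\ln w_x=O(1/K)$. This proves \eqref{eq:spike}. Dividing \eqref{eq:statneg} by $\ell_x$ and subtracting two such equations, we find for $x,x'\neq1$
\begin{equation}
|\ln w_x-\ln w_{x'}|\leq O(1)\,|\ell_x^{-1}-\ell_{x'}^{-1}|+O(1/K)\,|\ln w_x-\ln w_{x'}|.
\end{equation}
Since $\psi'(w)=\ln w=O(1/K)$ in this range,
\begin{equation}
\Sigma\leq O(1/K)\sum_{x,x'}P_xP_{x'}\frac{(\ell_x-\ell_{x'})^2}{\ell_x\ell_{x'}}
=O(1/K)\sum_x\frac{(P_x-P'_x)^2}{P'_x}
\leq\frac{O(1/K)}q\sum_x\Bigl(\frac{(u_x-1)^2}{1+u_x}+d^2u_x\Bigr).
\end{equation}
As $(u-1)^2\leq2(1+u)(\sqrt u-1)^2$, this proves \eqref{eq:sigma}.

\subsection{Merging the remaining inputs}

Let $\bar\ell$ and $\bar\xi$ be the averages of $\ell_x$ and $\xi_x$ under $P$ conditioned on $x\neq1$, and let $\bar w$ correspond to $\bar\xi$. By \eqref{eq:spike}, these $\xi_x$ lie in the concave range of $f_{\bar\ell}$, and $P_1\leq\frac12$. Jensen's inequality and the pairwise formula for a covariance give
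\begin{equation}
\sum_{x\neq1}P_xf_{\ell_x}(\xi_x)=\sum_{x\neq1}P_xf_{\bar\ell}(\xi_x)-\sum_{x\neq1}P_x(\ell_x-\bar\ell)\psi(w_x)\leq(1-P_1)f_{\bar\ell}(\bar\xi)+\Sigma.
\end{equation}
Consequently,
\begin{equation}
G(w)\leq\Ac\bigl((P_1,1-P_1),(a,\bar w)\bigr)-K\bigl[P'_1\psi(a)+(1-P'_1)\psi(\bar w)\bigr]+\Sigma.
\end{equation}
We have $P'_1\geq v_q(u_1)/q+\epsilon dP_1$, while $\psi(a)-\psi(1)\to\infty$ and $\psi(\bar w)-\psi(1)=O(1)$. By \eqref{eq:two}, \eqref{eq:spike} and \eqref{eq:sigma},
\begin{equation}
G(w)\leq\bar w\,\Psi\bigl(a/\bar w,u_1,v_q(u_1)\bigr)-K\epsilon dP_1\bigl(\psi(a)-\psi(\bar w)\bigr)+\Sigma\leq-cd+O(d/K)\leq0
\end{equation}
for large $q$. This contradicts $G(w)>0$ and proves the lemma.

\end{document}
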